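\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\IB}{IB}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}

\title[Three commutators and simple skew braces]
{Three commutators and finite simple skew braces of nilpotent type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damele recently proved that, for odd primes $p\mid(q-1)$ and every $m\ge1$,
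there is a simple skew brace with additive group $E\times C_q$, where $E$ is
extraspecial of order $p^{2m(q-1)+1}$ and exponent $p$. His argument deforms a
left brace whose simplicity is known from earlier work. We give a short direct
proof that uses only elementary group theory. Both operations are written down
on a space of zero-sum functions with two extra coordinates, and three
commutators show that the two groups share no proper non-zero normal subgroup.
The argument also applies to $p=2$, where it gives an example of order $96$.
Separately, we shorten the proof of Damele's inverse Baer deformation theorem
by means of a formula for $x-y+z$.
\end{abstract}

\maketitle

\section{Introduction}

The construction of non-trivial finite simple skew braces began in the abelian
type, with the examples of Bachiller~\cite{Bachiller18}. Bachiller, Ced\'o,
Jespers and Okni\'nski~\cite{BCJO19} recast and extended these examples using
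the asymmetric product of Catino, Colazzo and Stefanelli~\cite{CCS16}. An
infinite family with non-abelian solvable additive groups was found by
Byott~\cite{Byott}, and the kernel--wreath construction of
Damele~\cite{DameleKW} carries suitable simple examples over to direct powers
of their additive groups.

Nilpotency affects the two groups of a finite simple skew brace differently. By
a theorem of Damele and Ercan~\cite{DE26}, the multiplicative group is
nilpotent only when the order is prime. The additive group, however, can be
nilpotent and non-abelian. This was discovered by Damele~\cite{Damele}, and our
purpose is to simplify the proofs of the two theorems of that paper. The first
one inverts the Baer transform $\Br$ of Ercan, G\"ul, G\"ulo\u{g}lu and
K{\i}zmaz~\cite{EGGK26}, whose definition is recalled in Section~2.

\medskip
\noindent\textbf{Theorem A} (Damele)\textbf{.}
\emph{Suppose that $C=(A,\oplus,\circ)$ is a left brace of finite odd order and
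that $\kappa:A\times A\to A$ is an alternating biadditive map with
\[
\kappa(a,\kappa(x,y))=\kappa(\kappa(x,y),a)=0,\qquad
\lambda^C_a(\kappa(x,y))=\kappa(\lambda^C_a(x),\lambda^C_a(y))
\]
for all $a,x,y\in A$. Set $x+y=x\oplus y\oplus\frac12\kappa(x,y)$. Then
$\IB_\kappa(C)=(A,+,\circ)$ is a skew brace in which $[x,y]_+=\kappa(x,y)$. Its
additive group is nilpotent of class at most two, with equality when
$\kappa\ne0$. Its Baer transform is $C$, and it is simple whenever $C$ is.}
\medskip

In~\cite{Damele} the skew brace law is checked by computing and factoring the
new lambda maps. We never compute them. Following
Brzezi\'nski~\cite{Brzezinski19}, we read the law as the statement that
$x\mapsto a\circ x$ preserves the ternary operation $x-y+z$, and this is visible
from a single formula, \eqref{eq:ternary} below.

The main result is the following existence theorem. For odd $p$ it is
\cite[Theorem~B]{Damele}. The case $p=2$ is not treated there, and requires no
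extra work here.

\medskip
\noindent\textbf{Theorem B.}
\emph{Given primes $p,q$ with $p\mid(q-1)$ and an integer $m\ge1$, there is a
simple skew brace $X$ of order $p^{2m(q-1)+1}q$ such that
\[
(X,+)\cong E\times C_q
\]
with $E$ extraspecial of order $p^{2m(q-1)+1}$. Thus $(X,+)$ is nilpotent of
class exactly two. If $p$ is odd, then $E$ has exponent $p$.}
\medskip

The only earlier proof we know is that of~\cite{Damele}. It takes an orthogonal
module over a cyclotomic quotient ring from \cite[Section~5.3]{BCJO19}, and
obtains a simple left brace from \cite[Theorem~5.7]{BCJO19}. It then builds a
second form, deforms the brace by Theorem~A, transfers simplicity by
\cite[Proposition~2.2]{EGGK26}, and identifies the additive group by a quadratic
change of coordinates. Our proof needs neither the auxiliary brace nor
Theorem~A, and quotes no structural result on braces. The reason is that a
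non-abelian addition makes simplicity easy to prove. The set $X$ has three
coordinate subgroups $V$, $Z$ and $Q$. An additive commutator takes an ideal
from $V$ to $Z$, and two multiplicative commutators take it from $Z$ to $Q$ and
from $Q$ back to $V$. Invariance of the ideal under the lambda maps is not used.

What is new is the proof; the shape of the examples is not. Our operations are
those of the asymmetric product~\cite{CCS16} with a form that is not symmetric;
see \cite{CCS17} for asymmetric products beyond the abelian type. The
multiplicative group is the one used in \cite{BCJO19,Damele}, and one choice of
the form gives back exactly Damele's skew braces (Remark~\ref{rem:same}).
Modules of functions, taken modulo constants, occur in
\cite[Section~5.1]{BCJO19}. The idea of moving an ideal from one factor to
another by a non-degenerate form appears in \cite[Section~3]{BCJO19}, where it
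is carried out with lambda maps.

Section~2 fixes notation and records a standard way of building groups of class
two. Section~3 proves Theorem~A and is not used afterwards. Section~4 defines
$X$, and Section~5 proves Theorem~B.

\section{Preliminaries}

\subsection{Skew braces}
As in~\cite{GV17}, a \emph{skew brace} is a set $X$ with two group operations
$+$ and $\circ$ related by
\begin{equation}\label{eq:law}
a\circ(x+y)=a\circ x-a+a\circ y.
\end{equation}
It is a \emph{left brace} when $+$ is commutative. By \eqref{eq:law}, both
groups have the same neutral element $0$, and each map
$\lambda^X_a:x\mapsto-a+a\circ x$ is an automorphism of $(X,+)$. An \emph{ideal}
is a normal subgroup $I$ of both groups with $\lambda^X_a(I)=I$, that is,
$a\circ I=a+I$, for every $a$. We call $X$ \emph{simple} if it has exactly two
ideals. Commutators are
\[
[x,y]_+=x+y-x-y,\qquad [x,y]_\circ=x\circ y\circ x^{-1}\circ y^{-1}.
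\]
When $(X,+)$ has odd order and class at most two, the \emph{Baer transform}
$\Br(X)$ is obtained by keeping $\circ$ and replacing $x+y$ with
$x+y+\frac12[y,x]_+$. Here $\frac12z$ is the unique element whose double is $z$;
it is a multiple of $z$.

\subsection{Twisting an abelian group}
Both theorems use the following familiar construction. Integer multiples in its
statement are taken in $(A,\oplus)$.

\begin{lemma}\label{lem:twist}
Let $(A,\oplus)$ be an abelian group, and let $e:A\times A\to A$ be a biadditive
map whose values lie in the subgroup $N=\{k\in A:e(k,A)=e(A,k)=0\}$. Then
\[
x+y=x\oplus y\oplus e(x,y)
\]
makes $A$ a nilpotent group of class at most two, in which
\[
-x=\ominus x\oplus e(x,x),\qquad
\underbrace{x+\dots+x}_{n}=nx\oplus\tbinom n2e(x,x),\qquad
[x,y]_+=e(x,y)\ominus e(y,x).
\]
\end{lemma}

\begin{proof}
With either bracketing,
\begin{equation}\label{eq:three}
x+y+z=x\oplus y\oplus z\oplus e(x,y)\oplus e(x,z)\oplus e(y,z).
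\end{equation}
The element $0$ is neutral, the first formula follows by substitution, and the
second by induction on $n$. Every $k\in N$ satisfies $k+x=k\oplus x=x+k$, and so
is central. For $k=e(x,y)\ominus e(y,x)\in N$ we have $x+y=k\oplus(y+x)=k+y+x$.
This gives the third formula and the bound on the class.
\end{proof}

\section{Inverse Baer deformations from a ternary identity}

\begin{proof}[Proof of Theorem A]
Apply Lemma~\ref{lem:twist} to $e=\frac12\kappa$. As $e$ is alternating,
$e(y,x)=\ominus e(x,y)$, and the groups $(A,+)$ and $(A,\oplus)$ have the same
inverses, multiples and halves. The lemma gives $[x,y]_+=\kappa(x,y)$ and the
assertions on the class. Also
\begin{equation}\label{eq:baer}
x+y+\tfrac12[y,x]_+=x\oplus y\oplus e(x,y)\oplus e(y,x)=x\oplus y.
\end{equation}

Replacing $y$ with $-y=\ominus y$ in \eqref{eq:three}, and using $e(y,y)=0$, we
find
\begin{equation}\label{eq:ternary}
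x-y+z=x\ominus y\oplus z\oplus e(x\ominus y,\,z\ominus y).
\end{equation}
It follows that $f(x-y+z)=f(x)-f(y)+f(z)$ when $f$ is a translation
$x\mapsto a\oplus x$, since translations leave the arguments of $e$ unchanged.
The same holds for $f=\lambda^C_a$, which respects both $\oplus$ and $e$. Hence
it holds for the composite $x\mapsto a\oplus\lambda^C_a(x)=a\circ x$, and the
case $y=0$ is \eqref{eq:law}. So $\IB_\kappa(C)$ is a skew brace, and its Baer
transform is $C$ by \eqref{eq:baer}.

For simplicity, it suffices to show that each ideal $I$ of $\IB_\kappa(C)$ is an
ideal of $C$. This fact is due to \cite[Proposition~2.2]{EGGK26}; here is a
proof. For $a\in A$ and $x\in I$, normality gives $\frac12[x,a]_+\in I$, so
$a\oplus x\in a+I$ by \eqref{eq:baer}. Comparing sizes, we get
\[
a\oplus I=a+I=a\circ I\qquad(a\in A).
\]
Taking $a\in I$ shows that $I$ is a subgroup of $(A,\oplus)$, and taking
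arbitrary $a$ shows that $\lambda^C_a(I)=I$. Finally, $I$ is normal in
$(A,\circ)$ by assumption.
\end{proof}

\section{A skew brace built from zero-sum functions}

Fix primes $p,q$ with $p\mid(q-1)$, an integer $m\ge1$, and an element
$\gamma\in\F_q^\times$ of order $p$. The permutations
\[
h_{a,s}:i\longmapsto a+\gamma^si\qquad(a\in\F_q,\ s\in\F_p)
\]
of $\F_q$ form a group $H$ of order $pq$, with
$h_{a,s}h_{b,t}=h_{a+\gamma^sb,\,s+t}$. Write $\sigma=h_{1,0}$.

Let $U=\F_p^{2m}$, and let $\varphi$ be any bilinear form on $U$ such that
$\varphi(x,y)-\varphi(y,x)$ is non-degenerate; for instance,
$\varphi(x,y)=\sum_{j=1}^m x_{2j-1}y_{2j}$. Put
\[
V=\Bigl\{u:\F_q\to U\ :\ \sum_{i\in\F_q}u(i)=0\Bigr\},\qquad
\theta(u,v)=\sum_{i\in\F_q}\varphi(u(i),v(i)).
\]
The space $V$ has dimension $2m(q-1)$ over $\F_p$. The group $H$ acts on it by
$(hu)(i)=u(h^{-1}(i))$, and preserves the bilinear form $\theta$ because it only
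permutes the summands.

\begin{lemma}\label{lem:module}
The map $\sigma-\id$ is bijective on $V$, and the form
$\omega(u,v)=\theta(u,v)-\theta(v,u)$ is non-degenerate on $V$.
\end{lemma}

\begin{proof}
Let $0\ne u\in V$. A constant function with value $c$ has sum $qc=c$, so $u$ is
not constant. Hence $\sigma u\ne u$, which proves the first claim. For the
second, choose $i,j$ with $d=u(i)-u(j)\ne0$, and then $w\in U$ with
$\varphi(d,w)\ne\varphi(w,d)$. Let $v\in V$ take the value $w$ at $i$, the value
$-w$ at $j$, and $0$ elsewhere. Then
$\omega(u,v)=\varphi(d,w)-\varphi(w,d)\ne0$.
\end{proof}

On the set $X=V\times\F_q\times\F_p$ define
\begin{align}
(u,a,s)+(v,b,t)&=\bigl(u+v,\ a+b,\ s+t+\theta(u,v)\bigr),\label{eq:add}\\
(u,a,s)\circ(v,b,t)&=\bigl(u+h_{a,s}v,\ a+\gamma^sb,\ s+t\bigr).\label{eq:mult}
\end{align}

\begin{proposition}\label{prop:brace}
The triple $(X,+,\circ)$ is a skew brace.
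\end{proposition}

\begin{proof}
The operation $\circ$ is that of the semidirect product $V\rtimes H$. The
operation $+$ is a group law by Lemma~\ref{lem:twist}, applied to the direct
product $V\times\F_q\times\F_p$ with $e((u,a,s),(v,b,t))=(0,0,\theta(u,v))$.

Fix $x=(u,a,s)$ and put $h=h_{a,s}$. Then $x\circ y=x+L(y)$, where
\[
L(v,b,t)=\bigl(hv,\ \gamma^sb,\ t-\theta(u,hv)\bigr).
\]
Let $y=(v,b,t)$ and $y'=(v',b',t')$. Since $\theta(hv,hv')=\theta(v,v')$, both
$L(y+y')$ and $L(y)+L(y')$ are equal to
\[
\bigl(hv+hv',\ \gamma^s(b+b'),\ t+t'+\theta(v,v')-\theta(u,hv+hv')\bigr).
\]
Therefore $x\circ(y+y')=x+L(y)+L(y')=x\circ y-x+x\circ y'$.
\end{proof}

\section{Three commutators and the infinite family}

Identify $V$ with $V\times0\times0$, and put $Q=0\times\F_q\times0$ and
$Z=0\times0\times\F_p$. From Lemma~\ref{lem:twist} and \eqref{eq:mult} we read
off
\begin{align}
[(u,a,s),(v,b,t)]_+&=(0,\ 0,\ \omega(u,v)),\label{eq:c1}\\
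[(0,0,1),(0,b,0)]_\circ&=(0,\ (\gamma-1)b,\ 0),\label{eq:c2}\\
[(0,1,0),(v,0,0)]_\circ&=(\sigma v-v,\ 0,\ 0).\label{eq:c3}
\end{align}

\begin{proposition}\label{prop:simple}
If $I\ne0$ is a normal subgroup of both $(X,+)$ and $(X,\circ)$, then $I=X$. In
particular, $X$ is simple.
\end{proposition}

\begin{proof}
Consider the conditions
\[
\text{(a) } I\not\subseteq Q+Z,\qquad
\text{(b) } Z\subseteq I,\qquad
\text{(c) } Q\subseteq I,\qquad
\text{(d) } V\subseteq I.
\]
Condition (a) says that $I$ contains some $(u,a,s)$ with $u\ne0$, so it implies
(b) by \eqref{eq:c1} and the non-degeneracy of $\omega$. Next, (b) implies (c)
by \eqref{eq:c2}, as $\gamma\ne1$. Then (c) implies (d) by \eqref{eq:c3}, as
$\sigma-\id$ is onto. Finally, (d) implies (a), as $V\ne0$. The four conditions
are thus equivalent.

At least one of them holds, because a non-zero subgroup of the cyclic group
$Q+Z$ of order $pq$ contains $Q$ or $Z$. So all of them hold, and
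$I\supseteq V+Q+Z=X$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Propositions~\ref{prop:brace} and~\ref{prop:simple} give a simple skew brace $X$
of order $|V|pq=p^{2m(q-1)+1}q$. By \eqref{eq:add}, its additive group is the
direct product of $E=V\times0\times\F_p$ and $Q\cong C_q$. By \eqref{eq:c1} and
the non-degeneracy of $\omega$, the centre and the derived subgroup of $E$ are
both $Z\cong C_p$. As $E/Z\cong V$ is elementary abelian, $E$ is extraspecial.
If $p$ is odd, then $p$ divides $\binom p2$, and Lemma~\ref{lem:twist} shows
that $E$ has exponent $p$.
\end{proof}

\begin{corollary}
For all primes $p,q$ with $p\mid(q-1)$, there are infinitely many isomorphism
classes of finite simple skew braces whose additive group is a nilpotent
$\{p,q\}$-group of class exactly two.
\end{corollary}

\begin{proof}
The order of $X$ increases strictly with $m$.
\end{proof}

\begin{remark}\label{rem:same}
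For odd $p$, the argument covers the particular skew braces $X^{(m)}_{p,q}$ of
\cite{Damele}. They are built on $R^{2m}$, where
$R=\F_p[\xi]/(1+\xi+\dots+\xi^{q-1})$ carries the form
$\beta(\xi^i,\xi^j)=1-\delta_{ij}$. Sending $\xi^i$ to the function
$j\mapsto\delta_{ij}-1$ identifies $R$ with the zero-sum functions
$\F_q\to\F_p$. The operators $\xi^i\mapsto\xi^{i+1}$ and
$\xi^i\mapsto\xi^{\gamma i}$ become $h_{1,0}$ and $h_{0,1}$, and $\beta$ becomes
the negative of the dot product, since $q=1$ in $\F_p$. The operations of
$X^{(m)}_{p,q}$ then become \eqref{eq:add} and \eqref{eq:mult} with
\[
\varphi(x,y)=-\sum_{k=1}^{2m}x_ky_k
-\frac12\sum_{j=1}^m\bigl(x_{2j-1}y_{2j}-x_{2j}y_{2j-1}\bigr).
\]
The first sum is what makes the auxiliary left brace of~\cite{Damele} simple. It
cancels in $\omega$, and so plays no part in Proposition~\ref{prop:simple}.
\end{remark}

\begin{example}
Let $p=2$, $q=3$ and $m=1$. Then $V$ consists of the triples of vectors in
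$\F_2^2$ with sum zero, and $H=S_3$ permutes the three entries. The result is a
simple skew brace of order $96$, with multiplicative group $C_2^4\rtimes S_3$
and additive group $E\times C_3$, where $E$ is extraspecial of order $32$.
\end{example}

\end{document}
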